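\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{\bar\lambda}

\title{Anomalous Dissipation in a Confined Collisionless Plasma:\\ The Sharp Moment Threshold for Energy Conservation\\ by Lagrangian Solutions to the Vlasov--Poisson System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the repulsive Vlasov--Poisson system in a three-dimensional ball with a specularly reflecting wall, and ask whether renormalised solutions of finite energy conserve it. In spherical symmetry we identify the exact moment condition. Energy is conserved if the third velocity moment is integrable in time. For every $\alpha<3$, on the other hand, there are solutions with finite entropy and bounded moments of order $\alpha$ whose energy is uniformly close to any prescribed positive continuous function. These solutions are distributional, renormalised and transported by a measure-preserving flow, so they conserve every Casimir. The energy passes to or from infinite velocity along an infinite chain of ever faster and lighter populations, each of which keeps the previous one synchronised.
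\end{abstract}

\tableofcontents

\section{Introduction \& Results}

A plasma of identical charges in the unit ball $\Omega\subset\rr^3$ is described, in the absence of collisions, by a density $f_t(x,v)\ge0$ solving
\begin{equation}\tag{VP}\label{eq:VP}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad E=-\nabla\phi,\qquad -\Delta\phi=4\pi\rho,\qquad \rho=\int f\,dv.
\end{equation}
On $\partial\Omega$ we impose $\phi=0$ and the specular reflection $v\mapsto v-2(v\cdot x)x$. Smooth solutions conserve the energy
\[
\En(t)=\frac12\int_{\Omega\times\rr^3}|v|^2f_t\,dx\,dv+\frac1{8\pi}\int_\Omega|E_t|^2\,dx,
\]
a sum of two nonnegative terms. For data with only finite mass, energy and entropy, the existence theories give the inequality $\En(t)\le\En(0)$ \cite{DL,ACF,FR}. Whether distributional or renormalised solutions must conserve energy is singled out as an important open problem by Ambrosio, Colombo and Figalli \cite[Remark 2.4]{ACF}, who work in the whole space. We answer the question for the confined system \eqref{eq:VP}.

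All our solutions are spherically symmetric, that is, invariant under $(x,v)\mapsto(Ox,Ov)$ for orthogonal $O$. If $m(t,r)$ is the mass in $\{|x|\le r\}$, then $E=m(t,|x|)x/|x|^3$ and the field energy is $\frac12\int_0^1m^2r^{-2}dr$. A particle conserves its angular momentum $L=|x\times v|$, and between reflections its distance $r$ from the centre solves
\begin{equation}\label{eq:ODE}
\ddot r=\frac{L^2}{r^3}+\frac{m(t,r)}{r^2}.
\end{equation}
Its speed satisfies
\begin{equation}\label{eq:work}
|v|^2=\dot r^2+\frac{L^2}{r^2},\qquad \frac{d}{dt}\frac{|v|^2}2=\frac{\dot r\,m(t,r)}{r^2}.
\end{equation}

\subsection{Lagrangian Solutions}

\begin{definition}\label{def:sol}
A \emph{Lagrangian solution} on $[0,T]$ is a family of nonnegative, spherically symmetric $f_t\in L^1(\Omega\times\rr^3)$ with $\sup_t\En(t)<\infty$ and the following properties. For $f_0$-almost every $z$ there is a trajectory $Z_t(z)$ from $z$, Borel in $z$, which avoids $x=0$ and solves $\dot x=v$, $\dot v=E$ apart from finitely many specular reflections. Moreover, for every $t$,
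\[
f_t=(Z_t)_\#f_0,\qquad f_t\circ Z_t=f_0\quad f_0\text{-almost everywhere.}
\]
\end{definition}

For such a solution $\mathcal H(f_t)=(Z_t)_\#\mathcal H(f_0)$ whenever $\mathcal H(0)=0$, so all Casimirs $\int\mathcal H(f_t)$ are constant. Suppose also that $|E|f\in L^1$ and $|\mathcal H(a)|\le Ca$. The chain rule along trajectories then shows that $\mathcal H(f)$ solves the transport equation in \eqref{eq:VP} weakly, against all compactly supported $C^1$ test functions which respect the reflection. Hence $f$ is both a distributional and a renormalised solution.

\subsection{Main Results}

We begin with a sufficient condition for conservation, which needs no integrability of $f$ beyond $L^1$.

\begin{theorem}\label{thm:positive}
If a Lagrangian solution satisfies $\int_0^T\!\int|v|^3f_t\,dx\,dv\,dt<\infty$, then $\En$ is constant on $[0,T]$.
\end{theorem}

The main result is that conservation fails as soon as the exponent is lowered.

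\begin{theorem}\label{thm:main}
Let $0\le\alpha<3$ and $T,\kappa>0$, and let $e:[0,T]\to(0,\infty)$ be continuous. There is a Lagrangian solution on $[0,T]$ such that
\begin{enumerate}[label=\roman*).]
\item $\int f_0\log(1+f_0)<\infty$, $\ \sup_t\int|v|^\alpha f_t<\infty$ and $|E|f\in L^1([0,T]\times\Omega\times\rr^3)$;
\item $\En$ is continuous, and $|\En(t)-e(t)|\le\kappa$ for all $t\in[0,T]$.
\end{enumerate}
\end{theorem}

Imposing the energy inequality does not restore conservation.

\begin{corollary}\label{cor:loss}
For all $0\le\alpha<3$, $T>0$ and $\kappa\in(0,1)$ there is a nonzero Lagrangian solution, satisfying Theorem \ref{thm:main}i), with $\En(t)\le\En(0)$ for all $t\in[0,T]$ and $\En(T)\le\kappa\,\En(0)$.
\end{corollary}

We describe the mechanism informally. The plasma consists of classes $k=0,1,2,\dots$ with speeds of order $V_k\to\infty$ and masses $V_k^{-s}$, where $2<s<3$. Almost all the energy is in class $0$. Particles move nearly radially, and so pass the centre about $V_k$ times per unit time. If they arrive there in tight bunches, they can exchange a fraction $V_k^{-\delta}$ of their energy at each pass. Class $k$ can then relay an energy flux of order $V_k^{3-s-\delta}$, which is large when $\delta<3-s$.

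The difficulty is that bunches of like charges disperse. We use the fact that, when two particles pass the centre at nearly the same time, the earlier one gains energy from the later one. Class $k$ is required to pass the centre during short time windows, and class $k+1$ is placed in the middle of these windows. A particle of class $k$ is then accelerated if it arrives at the start of a window, and slowed if it arrives at the end. By the intermediate value theorem, it can be made to keep any slowly varying timetable. We prescribe stationary timetables for $k\ge1$, and for class $0$ a timetable which realises $e$. A fixed point theorem makes the field self-consistent. The timetables are random, and their entropy gives the field enough regularity for $f$ to be a function of finite entropy.

Theorem \ref{thm:positive} is proved in Section \ref{sec:positive}. Section \ref{sec:paths} defines the timetables, and Section \ref{sec:field} constructs the self-consistent field. Theorem \ref{thm:main} and Corollary \ref{cor:loss} follow in Sections \ref{sec:main} and \ref{sec:cor}.

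\subsection{Literature Review \& Discussion}

\paragraph{Solutions of the Vlasov--Poisson System}
Global classical solutions in $\rr^3$ are due to Pfaffelmoser \cite{Pf} and Lions and Perthame \cite{LP}; for convex domains with our boundary conditions, see \cite{HJV,CI}. Weak solutions were constructed by Arsen'ev \cite{Ar} for bounded data. DiPerna and Lions \cite{DL} introduced renormalised solutions for data of finite energy and entropy, which is the class in Theorem \ref{thm:main}. The Lagrangian theory for integrable data is developed in \cite{ACF,BBC}, and Fern\'andez-Real \cite{FR} extended it to domains with specular reflection.

\paragraph{Conservation of Energy}
The published results we know of are sufficient conditions. K\"orner and Rein \cite{KR} prove conservation for their spherically symmetric strong Lagrangian solutions. Wang \cite{Wa} obtains the energy identity on $\rr^3$ and $\mathbb T^3$ through a space-time $L^2$ bound on $\rho$. For the Vlasov--Maxwell system, Eyink \cite{Ey} and Bardos, Besse and Nguyen \cite{BBN} give conditions of Onsager type. Together, Theorems \ref{thm:positive} and \ref{thm:main} are a kinetic counterpart of the two halves of Onsager's conjecture \cite{CET,Is}, with velocity moments in place of regularity.

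The closest phenomenon in kinetic theory is the increase of energy found by Lu and Wennberg \cite{LW} for the homogeneous Boltzmann equation, where energy also enters from infinite velocity. There it is brought down by collisions, and can only increase. Here the dynamics are reversible and no entropy is produced.

\paragraph{Remarks on the Method \& Its Scope}
Realising a prescribed sequence of return times by nested intervals is classical in symbolic dynamics; see the treatment of the Sitnikov problem by Alekseev \cite{Al} and Moser \cite{Mo}, and the anti-integrable limit of Aubry and Abramovici \cite{AA}. Estimating the field after integration along a trajectory, with the sources sorted by relative velocity, goes back to \cite{Pf}.

The wall is essential to the construction, since it returns particles to the centre. We do not settle the problem in $\rr^3$. Our estimates give no $L^p$ bound on $f$ for $p>1$, and Theorem \ref{thm:positive} is proved only in spherical symmetry.

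\section{Conservation under a Third Moment}\label{sec:positive}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Let $\nu$ be the image of $f_0$ on radial trajectories. Along each one, $(1-r)\dot r|\dot r|$ is continuous across reflections, and by \eqref{eq:ODE}
\[
\frac d{dt}\big[(1-r)\dot r|\dot r|\big]\ge-|\dot r|^3+2(1-r)|\dot r|\frac{m}{r^2}.
\]
We integrate in $t$ and $\nu$. The boundary terms are bounded by the kinetic energy. Since $m/r^2\le4\|f_0\|_{L^1}$ for $r\ge\frac12$, we obtain
\begin{equation}\label{eq:abs}
\int\!\!\int_0^T|\dot r|\,m(t,r)\,r^{-2}\,dt\,d\nu<\infty.
\end{equation}
The field energy equals $\frac12\iint(1/\max(r,\tilde r)-1)\,\nu(dr)\nu(d\tilde r)$. For each $t$ the event $r(t)=\tilde r(t)$ is $\nu\otimes\nu$-null, and off this event
\[
\frac d{dt}\frac1{\max(r,\tilde r)}=-\frac{\dot r}{r^2}1_{\tilde r<r}-\frac{\dot{\tilde r}}{\tilde r^2}1_{r<\tilde r}.
\]
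By \eqref{eq:abs} we may apply Fubini's theorem, so the field energy changes on $[0,t]$ by $-\int\!\int_0^t\dot r\,m\,r^{-2}$. By \eqref{eq:work}, the kinetic energy changes by the opposite amount.
\end{proof}

\section{Timetables \& Paths}\label{sec:paths}

Fix $s\in(2,3)$, a time $T_\star>0$, a constant $\Theta\ge1$ and a $\Theta$-Lipschitz function $\gamma_0:\rr\to[\Theta^{-1},\Theta]$, which will be the speed profile of class $0$. Put $\gamma_k\equiv1$ for $k\ge1$.

\subsection{Choice of Parameters}

Let $\delta=(3-s)/4$ and $\eta=\delta/200$. Choose an integer $M$ with $\vartheta:=(1+\eta)^{-M}\le\delta/200$, and set
\begin{equation}\label{eq:Abeta}
A=\frac{1+\delta}{\vartheta}\ge1000,\qquad \beta=\frac{2+s-\delta}{1-\vartheta}\in(3,\,5-4\delta].
\end{equation}
For a large number $V_0$ and $k\ge-M$, let $V_k=V_0^{(1+\eta)^k}$, and let $\ell_k$ be the largest power of $2$ not exceeding $V_k^{-A}$. Define
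\[
B_k=V_k^{\beta\eta},\qquad \tau_k=\ell_k/B_k,\qquad b_k=V_k\tau_k.
\]
For $k\ge0$ define further
\begin{gather*}
q_k=V_k^{-s},\qquad h_k=\ell_{k-M},\qquad D_k=\prod_{j=k-M}^{k-1}B_j=V_k^{2+s-\delta},\\
\bl_k=q_kD_k=V_k^{2-\delta},\qquad \lambda_k=\bl_kB_k.
\end{gather*}
Class $k$ will have mass $q_k$ and will come within distance about $b_k$ of the centre. Its windows have half-width $\tau_k$ and are centred at multiples of $\ell_k$.

Constants in $\lesssim,\approx,O(\cdot)$ depend only on $s$ and $\Theta$, and not on $k,V_0,T_\star$. The symbols $o(\cdot)$ and $\ll$ refer to $V_0\to\infty$, uniformly in $k$ and $T_\star$, and $V_0$ is always taken large enough. When $k$ is fixed we drop it from the notation, and write
\begin{equation}\label{eq:small}
\begin{gathered}
R=V^\eta,\qquad \eps=V^{-\delta}=R^{-200},\qquad G=\bl_{k+1}=\eps V^2R^{2-\delta},\\
K_0=\eps R^6,\qquad \eps'=\eps R^7,\qquad K=\eps R^{165},\qquad \Lambda=KR/b.
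\end{gathered}
\end{equation}
Note that $h\approx\eps/V$, $B=R^\beta\ll R^5$ and $1\ll\Lambda\ll V^A$. Also $\ell_{k+1}\ll\tau_k$, and $b_j\le V_j\ell_j\ll b_k$ for $j>k$. Powers of $\log V$ are negligible against positive powers of $R$.

\subsection{Slots \& Timetables}

The \emph{slots} of class $k$ are the points of the $h_k$-periodic set
\[
S_k=\Big\{\sum_{j=k-M}^kn_j\ell_j:\ n_j\in\zz,\ |n_j|\ell_j\le\tau_{j-1}/8\text{ for }j>k-M\Big\}\subset\ell_k\zz.
\]
Because $\ell_{j+1}$ divides $\ell_j$, we have
\begin{equation}\label{eq:nest}
S_k+\big(\ell_{k+1}\zz\cap[-\tfrac{\tau_k}8,\tfrac{\tau_k}8]\big)\ \subset\ S_{k+1}\ \subset\ \ell_k\zz+[-\tfrac{\tau_k}8,\tfrac{\tau_k}8].
\end{equation}

\begin{lemma}\label{lem:count}
The set $S_k$ has $N_k\approx h_k/(\ell_kD_k)\ge V_k^{A-7}$ points per period. For an interval $I$,
\begin{align}
\#(S_k\cap I)&\lesssim\frac{|I|}{\ell_kD_k}\prod_{j=k-M}^{i-1}B_j&&\text{if }|I|\gtrsim\ell_i,\ i\le k;\label{eq:count1}\\
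\#(S_k\cap I)&\lesssim\frac{|I|}{\ell_kD_k}\Big(1+B_k(h_k/|I|)^{\beta/A}\Big)&&\text{if }|I|\gtrsim\ell_k.\label{eq:count2}
\end{align}
Empty products equal $1$.
\end{lemma}

\begin{proof}
The digit $n_j$ takes $\approx\ell_{j-1}/(B_{j-1}\ell_j)$ values, and different digit strings give different points. This gives $N_k$. For $k-M\le i\le k$, each point of $S_k$ lies within $\tau_i$ of $\ell_i\zz$, and each point of $\ell_i\zz$ accounts for $O(\ell_i/(\ell_kB_i\cdots B_{k-1}))$ of them. This proves \eqref{eq:count1}; the case $i<k-M$ follows from $i=k-M$. If $\ell_i\le|I|\le\ell_{i-1}\le h_k$, the product in \eqref{eq:count1} equals $B_{i-1}(V_{i-1}/V_{k-M})^\beta\approx B_{i-1}(h_k/\ell_{i-1})^{\beta/A}$, which gives \eqref{eq:count2}.
\end{proof}

We now define a random timetable of class $k$. Let $T_k=T_\star+1+k$, and let $\Phi$ solve $\Phi'=1/\gamma_k(\Phi)$ with $\Phi(0)=0$. Choose $L$ uniformly in $[bV,2bV]$, $p$ uniformly in $[1/V,2/V]$, and then $u$ uniformly in $[0,p]$. Let $x_1<\dots<x_n$ be the points of $u+p\zz$ with $|\Phi(x_i)|\le T_k$. Put $x_0=x_1-p/2$, $x_{n+1}=x_n+p/2$ and $a_i=\Phi(x_i)$. Given $(L,u,p)$, choose independently
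\[
c_i\text{ uniform in }S_k\cap[a_i,a_i+h)\quad(1\le i\le n),\qquad c_i\text{ uniform in }[a_i,a_i+h]\quad(i=0,n+1).
\]
The \emph{timetable} is $\omega=(L,c_0,\dots,c_{n+1})$. Its law $\mathbb P_k$ has compact support, and $n\lesssim T_kV$. The \emph{nominal speeds} are $\bar v_i=2\gamma_k(a_i)/p\in[V/\Theta,2\Theta V]$. For $1\le i\le n$,
\begin{equation}\label{eq:gap}
|a_{i\pm1}-a_i|=(1+O(1/V))\,\iota/\bar v_i,
\end{equation}
where $\iota=1$ if $i\pm1\in\{0,n+1\}$ and $\iota=2$ otherwise. Given $p$, the expected number of $a_1,\dots,a_n$ in an interval $J\subset[-T_k,T_k]$ is $|\Phi^{-1}(J)|/p\approx V|J|$.

\subsection{Arcs \& Admissible Measures}

It is convenient to continue each passage through the ball by free motion outside it.

\begin{definition}
An \emph{arc} of class $k$ consists of $L\in[bV,2bV]$ and a locally $C^{1,1}$ function $r:\rr\to(0,\infty)$ with
\[
\ddot r=L^2r^{-3}+g,\qquad 0\le g\le K_0V^2r^{-1}1_{r<1},
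\]
whose speed $v=(\dot r^2+L^2/r^2)^{1/2}$ has incoming value $v^-\in[V/(2\Theta),4\Theta V]$.
\end{definition}

An arc is strictly convex. We write $t^\circ$ for the time of its minimum, the \emph{pericentre}, and $v^+$ for its outgoing speed.

\begin{lemma}\label{lem:arc}
Along an arc, $v=v^-(1+O(\eps'))$ and $b/(5\Theta)\le r(t^\circ)\lesssim b$. With $r_*(t)=(r(t^\circ)^2+v(t^\circ)^2(t-t^\circ)^2)^{1/2}$,
\[
r\dot r=(1+O(\eps'))\,v^2\,(t-t^\circ),\qquad r=(1+O(\eps'))\,r_*,\qquad \dot r=\dot r_*+O(\eps'V).
\]
\end{lemma}

\begin{proof}
We have $v\dot v=\dot rg$ and $r\ge L/\sup v$. The total variation of $v^2$ is therefore at most $4K_0V^2\log(\sup v/L)$. This forces $\sup v\lesssim V$, and then bounds the variation by $O(K_0V^2\log V)\ll\eps'V^2$. Now use $r(t^\circ)=L/v(t^\circ)$ and integrate $\frac{d^2}{dt^2}(r^2/2)=v^2+rg$.
\end{proof}

The \emph{stretches} of an arc are the intervals $\pm(t-t^\circ)\in[0,\tau]$, of \emph{scale} $y=b$, and $\pm(t-t^\circ)\in[2^{i-1}\tau,2^i\tau]$ for $i\ge1$, of scale $y=2^ib$. A stretch has length $\approx y/V$, and $r\approx y$ on it. Except on the two central stretches, $|\dot r|\approx V$. There are $O(\log V)$ stretches with $y\lesssim1$.

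A \emph{path} is a finite sequence of arcs $r_1,\dots,r_n$ with a common $L$, each entering $\{r<1\}$ at the time and speed with which the previous one leaves. Its \emph{events} are the first entry time $t_0$, the pericentres $t_1,\dots,t_n$, and the last exit time $t_{n+1}$. It \emph{keeps} a timetable with the same $L$ and $n$ if
\[
t_0=c_0,\qquad t_{n+1}=c_{n+1},\qquad |t_i-c_i|\le\tau\quad(1\le i\le n).
\]
In that case $t_i=a_i+O(\eps/V)$, so Lemma \ref{lem:arc} and \eqref{eq:gap} give
\begin{equation}\label{eq:speed}
v=(1+O(\eps'))\,\bar v_i\quad\text{on the $i$th arc.}
\end{equation}
Let $\mathcal X_k$ be the set of pairs consisting of $\omega\in\operatorname{supp}\mathbb P_k$ and a path which keeps $\omega$. By the Arzel\`a--Ascoli theorem it is compact for $C^1_{\rm loc}$ convergence of the arcs. A measure $\nu_k$ on $\mathcal X_k$ induces a measure $\sigma_k=\int\sum_i\delta_{r_i}\,d\nu_k$ on arcs. Fix $d_0=d_0(\Theta)\in(0,\frac12)$ such that $r\ge4d_0y$ on every stretch of scale $y$.

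\begin{definition}
The set $\K_k$ of \emph{admissible measures} consists of the measures $\nu_k$ on $\mathcal X_k$ with first marginal $q_k\mathbb P_k$ such that, for all $t,w\in\rr$, $0<y\le4$ and $0<d\le d_0$,
\begin{equation}\label{eq:box}
\sigma_k\big(|r(t)-y|<dy,\ |\dot r(t)-w|<dV\big)\le R^{160}\lambda\,y\,d^{5/3}.
\end{equation}
\end{definition}

The sets in \eqref{eq:box} are open, so $\K_k$ is convex and weakly compact. For $\nu\in\K=\prod_k\K_k$, define
\[
m_k(t,y)=\sigma_k(r(t)\le y)\,1_{y<1},\qquad m[\nu]=\sum_{k\ge0}m_k.
\]
We have $m_k\le q_k$, and \eqref{eq:box} implies $\sigma_k(r(t)=y)=0$ for $y<1$. Hence $m[\nu](t,y)$ is bounded and jointly continuous on $\K\times\rr\times(0,1)$.

A slot $c$ is chosen with probability $1/N$ whenever some $a_i$, $1\le i\le n$, lies in $(c-h,c]$. Therefore
\begin{equation}\label{eq:slot}
\sigma_k(|t^\circ-c|\le\tau)\lesssim qVh/N\approx\bl V\ell=\lambda b\qquad(c\in S_k),
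\end{equation}
with a matching lower bound if $|c|\le T_k-h$. Writing $\Pi_k(I)=\sigma_k(t^\circ\in I)$, we have in particular
\begin{equation}\label{eq:crude}
\Pi_k(I)\lesssim\lambda_k(b_k+V_k|I|).
\end{equation}
Better bounds for long intervals follow from \eqref{eq:slot} and Lemma \ref{lem:count}.

\section{A Self-Consistent Field}\label{sec:field}

We first isolate what class $k$ needs from the field.

\begin{definition}
Let $m\ge0$ be bounded and continuous on $\rr\times(0,1)$, and zero for $y\ge1$. We call $m$ \emph{$k$-good} if the following hold for every arc $r$ of class $k$.
\begin{enumerate}[label=(G\arabic*)]
\item $m(t,y)\le K_0V^2y$ for $y\ge b/(10\Theta)$.
\item For each stretch $I$ of scale $y$ and each $d\le d_0$,
\[
\int_I\operatorname{osc}\{m(t,z):|z-r(t)|\le dy\}\,dt\le KVy^2d.
\]
\item If $c\in S_k$, $|c|\le T_k+\frac12$ and $t^\circ=c\mp\tau$, then $\pm\int\dot r\,m(t,r)r^{-2}\,dt\ge GR^{-\delta/2}$.
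\item $\int_{\{r\ge1/V\}}|\dot r|\,m(t,r)r^{-2}\,dt\le GR^{-\delta}$.
\end{enumerate}
We write $\mathcal X_k(m)$ for the closed subset of $\mathcal X_k$ on which every arc solves \eqref{eq:ODE}.
\end{definition}

The construction rests on two lemmas, proved in Subsections \ref{sec:pf-field} and \ref{sec:pf-orbit}.

\begin{lemma}[Field Lemma]\label{lem:field}
For every $\nu\in\K$ and $k\ge0$, the function $m[\nu]$ is $k$-good. Independently of this, a $k$-good function exists for each $k$.
\end{lemma}

\begin{lemma}[Orbit Lemma]\label{lem:orbit}
Let $m$ be $k$-good.
\begin{enumerate}[label=\roman*).]
\item There is a measure on $\mathcal X_k(m)$ with first marginal $q_k\mathbb P_k$.
\item Every such measure belongs to $\K_k$.
\item Under every such measure, for $t\in[0,T_\star]$, the distribution of $(r(t),\dot r(t),L)$ for the arc currently in the ball has a density bounded by $\exp(O(T_kV\log V))$.
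\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:fixed}
There is $\nu\in\K$ such that each $\nu_k$ is concentrated on $\mathcal X_k(m[\nu])$.
\end{proposition}

\begin{proof}
We use the Kakutani--Fan--Glicksberg theorem \cite{Fa,Gl}: a set-valued map from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point if its graph is closed and its values are nonempty and convex.

The set $\K$ is compact and convex, and it is nonempty by the two lemmas. Let $\Psi(\nu)$ be the set of $\nu'\in\K$ such that each $\nu'_k$ is concentrated on $\mathcal X_k(m[\nu])$. This set is convex, and again nonempty by the lemmas. Suppose that $\nu^n\to\nu$ and $\Psi(\nu^n)\ni\nu'^{\,n}\to\nu'$. Each point of $\operatorname{supp}\nu'_k$ is a limit of points of $\mathcal X_k(m[\nu^n])$. By the joint continuity of $m[\cdot]$ and bounded convergence in \eqref{eq:ODE}, it lies in $\mathcal X_k(m[\nu])$. So the graph is closed.
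\end{proof}

\subsection{Proof of the Field Lemma}\label{sec:pf-field}

\begin{proof}[Proof of Lemma \ref{lem:field}]
Fix $\nu\in\K$ and an arc $r$ of class $k$. Other arcs are denoted by $\tilde r$. We use repeatedly that, by Lemma \ref{lem:arc}, an arc of class $j$ can satisfy $\tilde r(t)\lesssim y$ only if $y\gtrsim b_j$ and its pericentre is within $O(y/V_j)$ of $t$. Classes with negative index are absent.

\paragraph{Step 1: Proof of (G1).}
By \eqref{eq:crude}, $\sum_{j\le k}m_j(t,y)\lesssim\sum_{j\le k}\lambda_jy\lesssim\lambda y$. For $j>k$ and $y\gtrsim b$ we have $y/V_j\gg\ell_j$ and $h_jV_j\lesssim\eps$. Thus \eqref{eq:count2} and \eqref{eq:slot} give
\[
m_j(t,y)\lesssim q_jB_j(\eps/b)^{\beta/A}y\lesssim q_jB_jD_kR\,y,
\]
since $(\eps/b)^{\beta/A}\approx V^{\beta(1-\vartheta)+\beta^2\eta/A}$. As $\sum_{j>k}q_jB_j\le q_kB_k$, we conclude that $m\lesssim\lambda Ry\ll K_0V^2y$.

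\paragraph{Step 2: Proof of (G2).}
Only times with $r(t)\le2$ contribute, and we restrict $I$ to these. The jump of $m$ at radius $1$ matters only if $y\approx1$, and then for a time $O(d/V)$. By (G1) it contributes $O(K_0Vy^2d)$. It remains to bound
\[
Q_j=\int_I\sigma_j\big(|\tilde r(t)-r(t)|\le dy\big)\,dt.
\]

Let $j>k$. Then $y\gg b_j$, so an arc of class $j$ crosses the strip at most twice, with relative speed $\approx V_j$. Its pericentre must be within $O(y/V)$ of $I$. By \eqref{eq:count1} with $i=k+1$, such arcs have mass $O(q_jD_{k+1}V_jy/V)$. Hence $\sum_{j>k}Q_j\lesssim Gy^2d/V$.

Let $j<k$. We may assume $y\gtrsim b_j\gg b$, so the relative speed is $\approx V$ throughout $I$. By \eqref{eq:crude}, the arcs concerned have mass $O(\lambda_jy)$. Hence $\sum_{j<k}Q_j\lesssim\lambda y^2d/V$.

For $j=k$, measure time in units of $y/V$ and put $\psi=(\tilde r-r)/y$. Then $|\psi'|\lesssim1$, and $|\psi''|\lesssim1$ on $I$ wherever $|\psi|\le2d_0$. For each $a=2^i\sqrt d\lesssim1$, $i\ge0$, let $F_a\subset I$ be the set where $|\psi|\le d$ and $a/2<|\psi'|\le a$; the lower bound is omitted when $i=0$. Cut $I$ into $O(1/a)$ intervals $J$, each of length at most a small constant times $a$.

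If $F_a$ meets $J$, then throughout $J$ we have $|\psi|\le2\min(a^2,d_0)$ and $|\psi'|\le2a$, and also $|\psi'|\ge a/4$ when $i\ge1$. In either case $|F_a\cap J|\lesssim d/a$. Moreover, at a fixed time of $J$, the arc $\tilde r$ lies in one of $O(1/a)$ boxes of the form \eqref{eq:box}, of size $\min(a^2,d_0)$. The arcs for which $F_a$ meets $J$ therefore have mass $O(R^{160}\lambda y\,a^{7/3})$. Summing over $J$ and $a$,
\begin{equation}\label{eq:strip}
Q_k\lesssim\frac yV\sum_a\frac1a\cdot\frac da\cdot R^{160}\lambda y\,a^{7/3}\lesssim\eps R^{160+\beta}Vy^2d\ll KVy^2d.
\end{equation}
The other contributions are smaller, so (G2) holds.

\paragraph{Step 3: The Error Terms, and Proof of (G4).}
On a stretch $I$ of scale $y$, an arc of class $j$ spends time $O(y/\max(V,V_j))$ below $r$. Hence
\[
w_j(I):=\int_I|\dot r|\,m_j(t,r)r^{-2}\,dt\lesssim\frac{\Pi_j(I^+)}{V_j|I^+|},
\]
for an interval $I^+\supset I$ of length $\approx y/\min(V,V_j)$. From \eqref{eq:count1}, \eqref{eq:slot} and \eqref{eq:crude} we obtain
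\begin{equation}\label{eq:errors}
\begin{aligned}
&\textstyle\sum_{j\ge k+2}w_j(I)\lesssim q_{k+2}D_{k+1}\le GR^{-2},\quad \sum_{j\le k-2}w_j(I)\lesssim\lambda_{k-2}&&\text{for all }y;\\
&w_{k+1}(I)\lesssim G/B,\quad w_k(I)\lesssim\bl_k&&\text{for }y\gtrsim V\ell;\\
&w_{k-1}(I)\lesssim\bl_{k-1}&&\text{for }y\gtrsim1/V.
\end{aligned}
\end{equation}
The bound $\beta\le5-4\delta$, which is available because $s<3$, gives
\begin{equation}\label{eq:exponents}
\lambda_{k-2}=V^{\frac{2-\delta+\beta\eta}{(1+\eta)^2}}\le\eps V^2R,\qquad
\frac{\lambda_{k-1}V_{k-1}}V=V^{\frac{3-\delta+\beta\eta}{1+\eta}-1}\le GR^{-2\delta}.
\end{equation}
So every term in \eqref{eq:errors} is $O(\eps V^2R)$. Their sum over all stretches is $O(\eps V^2R\log V)\ll GR^{-\delta}$, which proves (G4).

For (G3) we also need to control class $k-1$ at small radii. Given an arc $\tilde r$ of that class, integrating the derivative of $(1/\max(r,\tilde r)-1)_+$ over $\rr$ gives
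\[
\int\dot r\,r^{-2}1_{\tilde r\le r<1}\,dt=-\int\dot{\tilde r}\,\tilde r^{-2}1_{r<\tilde r<1}\,dt.
\]
Split the right-hand side according to the dyadic size $y$ of $\tilde r$. The condition $r\lesssim y$ confines $t$ to an interval of length $O(y/V)$. The arcs with $\tilde r\approx y$ during this interval have mass $O(\lambda_{k-1}y)$, and $|\dot{\tilde r}|\lesssim V_{k-1}$. By \eqref{eq:exponents},
\begin{equation}\label{eq:parent}
\Big|\int\dot r\,m_{k-1}(t,r)r^{-2}\,dt\Big|\lesssim\frac{\lambda_{k-1}V_{k-1}}{V}\log V=o(G).
\end{equation}

\paragraph{Step 4: Proof of (G3).}
We treat $t^\circ=c-\tau$; the other case is its mirror image. Let $I_0=\{|t-t^\circ|\le d_1\ell\}$, for a small constant $d_1$. By \eqref{eq:errors} and \eqref{eq:parent}, up to an error $o(G)$ we need only consider classes $k$ and $k+1$ on $I_0$.

\emph{Class $k$.} If $d_1$ is small, arcs belonging to slots other than $c$ stay above $r$ on $I_0$. An arc $\tilde r$ in slot $c$ has its pericentre no earlier than $t^\circ$. In the notation of Lemma \ref{lem:arc}, this gives $\tilde r_*(t^\circ+t)\le\tilde r_*(t^\circ-t)$ for $t\ge0$. Since $r_*$ is even about $t^\circ$ and increases after it,
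\[
\int_{I_0}\dot r_*\,r_*^{-2}\,1_{\tilde r_*\le r_*}\,dt\ge0.
\]
We integrate over the arcs of the slot and remove the stars, one stretch at a time. Replacing $\dot r_*r_*^{-2}$ by $\dot rr^{-2}$ costs $O(\eps'\lambda)$, by \eqref{eq:slot}. The indicator changes only when $|\tilde r-r|\lesssim\eps'y$, which costs $O(KV^2\eps')$, by \eqref{eq:strip}. As $K\eps'=\eps R^{-28}$, the contribution of class $k$ is at least $-o(G)$.

\emph{Class $k+1$.} By \eqref{eq:nest}, its pericentres lie within $\tau/4$ of $\ell\zz$. For $t\in I_0$ with $t\le t^\circ$, all its arcs thus satisfy $\tilde r(t)\gtrsim V_{k+1}(\tau+t^\circ-t)\gg r(t)$, and the integrand vanishes. For $t\ge t^\circ$ the integrand is nonnegative.

Now let $|t-c|\le\tau/16$, so that $r\approx b$ and $\dot r\approx V$. Every arc of class $k+1$ whose pericentre is within a small multiple of $b/V_{k+1}$ of $t$ lies below $r(t)$. By \eqref{eq:nest}, this accounts for $\approx b/(V_{k+1}\ell_{k+1})$ slots. By the lower bound in \eqref{eq:slot}, each has mass $\gtrsim GV_{k+1}\ell_{k+1}$. Hence $m_{k+1}(t,r(t))\gtrsim Gb$, and the contribution of class $k+1$ is $\gtrsim\tau V\cdot Gb/b^2=G$. This proves (G3).

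\paragraph{Step 5: An Explicit Good Function.}
Let $\varphi(t)=(1-2|t|)_+$ and
\[
m(t,y)=Gy\,1_{y<1}\sum_{c\in\ell\zz}\varphi\big((t-c)/\tau\big).
\]
Since $G\ll K_0V^2$, we have (G1) and (G2). A stretch with $y\gtrsim V\ell$ contributes $O(G/B)$ to $\int|\dot r|mr^{-2}dt$, which gives (G4). On $I_0$ only the term $c$ is present, and it contributes $\approx\pm G$. This gives (G3).
\end{proof}

\subsection{Proof of the Orbit Lemma}\label{sec:pf-orbit}

Fix a $k$-good $m$. For $L\in[bV,2bV]$ and any entry time and entry speed in $[V/(2\Theta),4\Theta V]$, Peano's theorem gives a solution of \eqref{eq:ODE}. It is an arc: (G1) applies as long as $r\ge b/(10\Theta)$, and the proof of Lemma \ref{lem:arc} then keeps $r\ge b/(5\Theta)$. We first compare such solutions.

\begin{lemma}[Stability]\label{lem:stab}
For fixed $L$, an arc solving \eqref{eq:ODE} is determined by, and depends continuously on, its position and velocity at any one time. Consider two paths of such arcs with the same $L$ and $n$, whose events differ by $\Delta_i=|t_i-\tilde t_i|\lesssim1/V$. For $1\le i\le n$:
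\begin{enumerate}[label=\roman*).]
\item $\Delta_{i\pm1}\lesssim\Delta_{i\mp1}+\Lambda\Delta_i$.
\item Suppose that at some time $t\ge t_i$ the $i$th arcs satisfy $r\approx\tilde r\approx y\lesssim1$, $|r-\tilde r|\lesssim dy$ and $|\dot r-\dot{\tilde r}|\lesssim dV$. Then $\Delta_i\lesssim dy/V$ and $\Delta_{i+1}\lesssim d/V$. If $t\le t_i$, the same holds with $\Delta_{i-1}$ in place of $\Delta_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the coordinates $v$ and $\xi=t-r\dot r/v^2$, which are constant in free motion. They satisfy
\[
r^2=\frac{L^2}{v^2}+v^2(t-\xi)^2,\qquad r\dot r=v^2(t-\xi),\qquad \dot v=\frac{\dot r\,m}{vr^2},\qquad \dot\xi=\frac{(2\dot r^2-v^2)\,m}{rv^4}.
\]
Take two solutions $r,\tilde r$ whose pericentres differ by $O(1/V)$. On a stretch of $r$ of scale $y$, put
\[
X=V(\xi-\tilde\xi),\qquad W=(v-\tilde v)/V,\qquad Y=|X|/y+|W|.
\]
Both $X$ and $W$ are constant outside $O(\log V)$ stretches, all with $y\lesssim1$. Superscripts $-,\circ,+$ denote their values at $-\infty,t^\circ,+\infty$.

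\paragraph{Step 1: A Single Stretch.}
We claim that on each stretch $I$ the total variations satisfy
\begin{equation}\label{eq:var}
y^{-1}\operatorname{Var}_IX+\operatorname{Var}_IW\lesssim K\inf_IY.
\end{equation}
Since $K\ll1$, it is enough to prove this with $\bar Y=\sup_IY$ on the right. If $\bar Y$ is below a small constant, then $|r-\tilde r|\lesssim\bar Yy$ and $|\dot r-\dot{\tilde r}|\lesssim\bar YV$ on $I$. We subtract the equations for $\dot v$ and $\dot\xi$, and bound the difference of the values of $m$ by (G2) and the remaining terms by (G1). If instead $\bar Y\gtrsim1$, we treat the two arcs separately: (G1) bounds the left-hand side by $O(K_0\log V)\le K$. This proves \eqref{eq:var}, and with it uniqueness and continuous dependence.

\paragraph{Step 2: A Single Arc.}
We iterate \eqref{eq:var}, in either direction of time, using $K\log V\ll1$. Moving away from $t^\circ$ the scale increases, so $Y$ stays below a constant times its starting value. Moving towards $t^\circ$ the scale decreases, so the same holds for $yY=|X|+y|W|$; moreover, the variation of $X$ is $o(1)$ times the starting value of $yY$. Finally, $\xi(t^\circ)=t^\circ$, and Lemma \ref{lem:arc} applied to $\tilde r$ gives
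\begin{equation}\label{eq:Xcirc}
X^\circ=(1+o(1))\,V(t^\circ-\tilde t^{\,\circ}).
\end{equation}

Next let $H=|W|+KR|X|/y$. By \eqref{eq:var}, both $H$ and $W$ vary by $O(H/R)$ on a stretch. Moving away from $t^\circ$, it follows that $H\lesssim H(t^\circ)$ and $|W^\pm-W^\circ|=o(H(t^\circ))$. Since $H(t^\circ)=|W^\circ|+\Lambda|X^\circ|$, we obtain
\begin{equation}\label{eq:through}
|W^\pm|\lesssim|W^\mp|+\Lambda|X^\circ|.
\end{equation}

\paragraph{Step 3: A Reflection.}
Let $\chi(v)=(v^2-L^2)^{1/2}/v^2$, so that $-\chi'\approx V^{-2}$. An arc leaves the ball at time $\xi^++\chi(v^+)$, and the next arc has incoming coordinates $(\xi^++2\chi(v^+),v^+)$. Let $Z=|X^+|+|W^+|$ for the $i$th arcs. Applying Step 2 from the wall towards the adjacent pericentres, we get
\[
V(t_i-\tilde t_i)=X^++o(Z),\qquad V(t_{i+1}-\tilde t_{i+1})=X^++\iota V\big(\chi(v^+)-\chi(\tilde v^+)\big)+o(Z),
\]
with $\iota\in\{1,2\}$ as in \eqref{eq:gap}. Consequently
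\begin{equation}\label{eq:flight}
Z\approx V(\Delta_i+\Delta_{i+1})\approx V\Delta_i+|W^+|.
\end{equation}
The same holds on the incoming side, with $\Delta_{i-1}$ and $W^-$. Item i) follows from \eqref{eq:Xcirc}--\eqref{eq:flight}. In item ii) we have $Y(t)\lesssim d$. Step 2 then gives $|X^\circ|\lesssim dy$ and $Z\lesssim d$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:orbit}]
We prove item i) in Step 1, item ii) in Steps 2--3, and item iii) in Step 4.

\paragraph{Step 1: Every Timetable Can Be Kept.}
Let $\zeta=GR^{-\delta}/V^2\ge\eps$. A solution arc spends time $O(V^{-2})$ in $\{r\le1/V\}$. By (G4), the times from entry to pericentre and from pericentre to exit are therefore
\begin{equation}\label{eq:leg}
(1+O(\zeta))/v^-\qquad\text{and}\qquad(1+O(\zeta))/v^+.
\end{equation}
Fix $\omega\in\operatorname{supp}\mathbb P_k$, and launch a particle from the wall at time $c_0$. We construct nested closed intervals $J_1\supset\dots\supset J_n$ of launch speeds with two properties. For speeds in $J_i$, we have $|t_j-c_j|\le\tau$ for $1\le j\le i$. At the two endpoints of $J_i$, the time $t_i$ takes the two values $c_i\pm\tau$. By \eqref{eq:leg} and continuity, such a $J_1$ exists inside $[0.9\,\bar v_1,1.1\,\bar v_1]$.

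Suppose $J_i$ is given. On it, \eqref{eq:gap} and \eqref{eq:leg} show that the $i$th arc has $v^-=(1+O(\zeta))\bar v_i$. The following passage is thus again an arc, and $t_{i+1}$ is continuous on $J_i$. At the endpoint where $t_i=c_i\mp\tau$, (G3) and \eqref{eq:work} give
\[
\pm(v^+/\bar v_i-1)\gtrsim\zeta R^{\delta/2}.
\]
Using \eqref{eq:gap} and \eqref{eq:leg} again, $\mp(t_{i+1}-a_{i+1})\gtrsim\zeta R^{\delta/2}/V\gg h$. So $t_{i+1}$ sweeps across $[c_{i+1}-\tau,c_{i+1}+\tau]$. This yields $J_{i+1}$ if $i<n$, and a speed with $t_{n+1}=c_{n+1}$ if $i=n$.

The compact set $\mathcal X_k(m)$ therefore projects onto $\operatorname{supp}\mathbb P_k$. A continuous surjection of compact metric spaces has a Borel section, which gives item i).

\paragraph{Step 2: A Probability Estimate.}
Condition on $(L,u,p)$, so that the $c_j$ are independent. Any two paths keeping such timetables have $\Delta_j\lesssim h$, so Lemma \ref{lem:stab} applies to them.

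Suppose that $t_j$ is confined to a given interval of length $\theta$. The probability that $c_j$ is compatible with this is $O(B^2(\theta/h)^{0.99})$, provided that $j\in\{0,n+1\}$ or $\theta\ge\tau$. This is clear for the end events, and when $\theta\ge h$. Otherwise it follows from \eqref{eq:count2} for an interval of length $\approx\max(\theta,\ell)\le B\theta$, because $\beta/A\le0.01$. If $1\le j\le n$ and $\theta<\tau$, at most one slot is compatible, and the probability is at most $1/N$.

Now consider a family of solution paths, any two of which satisfy $\Delta_i,\Delta_{i+1}\le\theta$. By Lemma \ref{lem:stab}i), $\Delta_{i+1+l}\le(C\Lambda)^l\theta$ for a constant $C$. Let $l\ge0$ be the first index for which $(C\Lambda)^l\theta\ge\tau$ or $i+1+l=n+1$. The probability that $(c_{i+1},\dots,c_{n+1})$ is compatible with some member of the family is at most
\[
N^{-l}\cdot O\Big(B^2\big((C\Lambda)^l\theta/h\big)^{0.99}\Big).
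\]
Since $(C\Lambda)^{0.99}\le V^{0.99A}\le N$, this probability is
\begin{equation}\label{eq:chain}
O\big(B^2\min(1,\theta/h)^{0.99}\big).
\end{equation}
The same bound holds for $(c_0,\dots,c_{i-1})$ if $\Delta_i,\Delta_{i-1}\le\theta$.

\paragraph{Step 3: Proof of \eqref{eq:box}.}
Fix a box as in \eqref{eq:box}; we may assume $y\gtrsim b$. Its $\sigma_k$-measure is at most $q$ times the expected number of indices $i$ such that some solution path keeping $\omega$ has its $i$th arc in the box. We count those with $t\ge t_i$, as the case $t\le t_i$ is symmetric. We fix $L$ and reveal the remaining variables in four stages.

\emph{The variables $u,p$.} The box determines $v(t)$ up to $O(dV)$ and, by Lemma \ref{lem:arc}, $t_i$ up to $O((dy+\eps')/V)$. By \eqref{eq:speed}, it confines $p$ to an interval of length $O((d+\eps')/V)$, and $a_i$ to one of length $O((dy+\eps')/V)$. The expected number of compatible $i$ is therefore at most a constant times
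\[
P_1=R^{14}(d+\eps)(dy+\eps).
\]
Now fix $u,p,i$. By Lemma \ref{lem:stab}ii), any two of the paths in question satisfy $\Delta_i\lesssim dy/V$ and $\Delta_{i+1}\lesssim d/V$.

\emph{The current slot.} The probability that $c_i$ is compatible is at most a constant times
\[
P_2=\min\big(1,\ N^{-1}(1+dy/(V\ell))\big).
\]

\emph{The future.} By \eqref{eq:chain}, the probability that $(c_{i+1},\dots,c_{n+1})$ is compatible is at most a constant times $P_3=B^2\min(1,d/\eps)^{0.99}$.

\emph{The past.} Fix also $c_i,\dots,c_{n+1}$. Two of the remaining paths satisfy
\[
\Delta_{i+1}\lesssim\min(\tau,d/V)\le\tau^{0.01}d^{0.99}\le V^{-10}d^{0.99}.
\]
As $\Lambda y\gtrsim KR\ge1/V$, Lemma \ref{lem:stab}i) gives $\Delta_{i-1}\lesssim\Lambda d^{0.99}y/V$. We have $\Lambda/(Vh)\approx R^{166}/b$. By \eqref{eq:chain}, the probability that $(c_0,\dots,c_{i-1})$ is compatible is at most a constant times
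\[
P_4=B^2\min(1,xy/b)^{3/4},\qquad x=R^{166}d^{0.99}.
\]

To multiply these bounds, we use $N\approx h/(\ell D)$, $b\lesssim y$ and $d\le x^{3/4}$ to get
\[
q(dy+\eps)P_2\lesssim\lambda(b+dy),\qquad(d+\eps)P_3\lesssim B^2d^{0.99},\qquad(b+dy)P_4\lesssim B^2y\,x^{3/4}.
\]
The measure of the box is thus at most a constant times
\[
qP_1P_2P_3P_4\lesssim R^{14}B^4R^{124.5}\,\lambda y\,d^{0.99\cdot7/4}\le R^{158.5}\lambda y\,d^{5/3}.
\]
For large $V_0$ this proves \eqref{eq:box}.

\paragraph{Step 4: Absolute Continuity.}
Fix $L,u,p,i$ and a small square of side $d$ in the $(r,\dot r)$-plane, meeting $\{r\le1\}$. Consider the paths whose $i$th arc lies in this square at time $t$. By Lemma \ref{lem:stab}ii), followed by at most $n$ applications of i) in each direction, any two satisfy $\Delta_0,\Delta_{n+1}\le V^{O(n)}d$. The times $t_0=c_0$ and $t_{n+1}=c_{n+1}$ are independent and uniform on intervals of length $h$, so the probability is at most $V^{O(n)}d^2$. Summing over $i\le n\lesssim T_kV$ and integrating in $u,p,L$ gives item iii).
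\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By uniform approximation we may assume that $e$ is Lipschitz, and we extend it to $\rr$ by constants. Choose $s\in(\max(2,\alpha),3)$, and choose $\Theta$ so that $\sqrt e$ is $\Theta$-Lipschitz with values in $[\Theta^{-1},\Theta]$. For large $V_0$, put
\[
U=(q_0V_0^2)^{-1/4}\ge1,\qquad T_\star=UT,\qquad \gamma_0(t)=\sqrt{e(t/U)}.
\]
This is permitted because the threshold for $V_0$ depends only on $s$ and $\Theta$. Let $\nu$ be given by Proposition \ref{prop:fixed}, and let $m=m[\nu]$.

\paragraph{Step 1: The Solution.}
Lift each path to a planar motion in $\Omega$ with angular velocity $L/r^2$, and apply an independent uniformly random orthogonal map. We obtain a measure on specularly reflected solutions of $\ddot x=m(t,|x|)x/|x|^3$, all defined on $[0,T_\star]$. In the variables $(r,\dot r,L)$, Lebesgue measure $dx\,dv$ becomes $8\pi^2L\,dr\,d\dot r\,dL$. By Lemma \ref{lem:orbit}iii), class $k$ therefore has at time $t$ a spherically symmetric density $f^k_t$ of mass $q_k$, with
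\begin{equation}\label{eq:Linfty}
\log\big(1+\|f^k_t\|_\infty\big)\lesssim T_kV_k\log V_k.
\end{equation}
Different classes have disjoint ranges of $L$. Let $f=\sum_kf^k$. By the definition of $m[\nu]$, the mass of $f_t$ in $\{|x|\le r\}$ is $m(t,r)$ for $r<1$. So the force on the trajectories is the field $E$ generated by $f$.

By Lemma \ref{lem:stab}, a trajectory is determined by its state at any one time. This defines $Z_t$, with $f_t=(Z_t)_\#f_0$. We next check that $Z_t$ preserves Lebesgue measure. Let $F$ be a compact set of initial states of class $k$ trajectories which are away from the wall at times $0$ and $t$. Mollify $m$. The corresponding reflected flows preserve Lebesgue measure. They converge to $Z_t$ uniformly on $F$, because the limiting trajectories are unique and meet the wall transversally. Hence $|F|\le|Z_t(F)|$, and the same argument backwards in time gives equality. Countably many such sets $F$ carry all of $f_0$, so $f_t\circ Z_t=f_0$ holds $f_0$-almost everywhere.

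\paragraph{Step 2: Integrability.}
Speeds in class $k$ are $O(V_k)$, so $\int|v|^\alpha f_t\lesssim\sum_kV_k^{\alpha-s}<\infty$. By \eqref{eq:Linfty},
\[
\int f_0\log(1+f_0)\lesssim\sum_kT_kV_k^{1-s}\log V_k<\infty.
\]
By (G1), $\int|E|\,dt\lesssim K_0V_k\log V_k\le V_k$ along each arc of class $k$, and a path has $O(V_k)$ arcs per unit time. Since $\sum_kq_kV_k^2<\infty$, we get $|E|f\in L^1$.

\paragraph{Step 3: The Energy.}
We have $\En(t)=\frac12\int(|v|^2+\phi)f_t$, where $\phi(t,r)=\int_r^1m(t,y)y^{-2}dy$. Along a trajectory of class $k$, the quantity $|v|^2+\phi$ is continuous and $O(V_k^2)$, and (G1) gives $\phi=o(V_k^2)$. By dominated convergence $\En$ is continuous, so $f$ is a Lagrangian solution.

The field energy and the classes $k\ge1$ together contribute $o(q_0V_0^2)$. By \eqref{eq:speed}, a particle of class $0$ has speed $(1+o(1))\,2\gamma_0(t)/p$, and the mean of $2/p^2$ is $V_0^2$. Hence, uniformly on $[0,T_\star]$,
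\[
\En(t)=q_0V_0^2\big(\gamma_0(t)^2+o(1)\big).
\]

Finally, $U^{-1}f_{Ut}(x,v/U)$ is a Lagrangian solution on $[0,T]$ in the same ball, and it satisfies item i). Its energy at time $t$ is $U^4\En(Ut)=e(t)+o(1)$. Taking $V_0$ large gives item ii).
\end{proof}

\section{Proof of Corollary \ref{cor:loss}}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:loss}]
Let $e$ decrease from $2$ to $\kappa/2$ on $[0,T]$ and be constant on $[T,2T]$. Apply Theorem \ref{thm:main} on $[0,2T]$ with tolerance $\kappa/2$. Then $\En(0)\ge1$, while $\En\le\kappa$ on $[T,2T]$. The continuous function $\En$ therefore attains its maximum at some $t_0<T$. Step 1 of Section \ref{sec:main} applies from any starting time, so $t\mapsto f_{t_0+t}$ is a Lagrangian solution on $[0,T]$. It has the required properties.
\end{proof}

\end{document}
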